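\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wun}{\mathbf{1}}
\newcommand{\ubp}{\mathsf{BP}^{\kk}}
\newcommand{\sbp}{\mathsf{BP}_{\kk}}
\newcommand{\uzam}{\mathsf{W}_3^{\kk}}
\newcommand{\wcat}{\mathscr{W}^{\kk}}
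\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Whw}{\mathcal{W}_{h,w}}
\newcommand{\Rjhw}{\mathcal{R}_{[j],h,w}}
\newcommand{\half}{\tfrac{1}{2}\ZZ_{\ge-3}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the Bershadsky--Polyakov classification]{A short proof of the weight module classification for Bershadsky--Polyakov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverse quantum hamiltonian reduction constructs modules for the Bershadsky--Polyakov algebras out of modules for Zamolodchikov's W$_3$-algebra.
Adamovi\'c, Kawasetsu and Ridout showed that, outside an explicit set of levels, every irreducible weight module with finite-dimensional weight spaces is a spectral flow of a quotient of one of these.
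We give a short proof of this theorem, for both the universal and the simple algebras.
Its only inputs are the embedding that defines the construction and textbook vertex algebra identities.
We also determine which modules satisfy the conclusion at the excluded noncritical levels.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Bershadsky--Polyakov algebra $\ubp$ \cite{Pol,Ber} is the W-algebra attached to the minimal nilpotent orbit of $\mathfrak{sl}_3$.
At most levels $\kk$, its simple quotient $\sbp$ is not rational and highest-weight modules account for only a small part of the representation theory.
One also meets relaxed highest-weight modules, whose top spaces may be infinite in both directions, and their spectral flows, whose conformal weights are usually unbounded below.
The irreducible ones all belong to the category $\wcat$ of weight modules with finite-dimensional weight spaces.

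Inverse quantum hamiltonian reduction, due to Semikhatov \cite{Sem} and Adamovi\'c \cite{Ada}, produces such modules in bulk.
In the case at hand, it is an embedding of $\ubp$ into the tensor product of a lattice vertex algebra $\Pi$ and Zamolodchikov's algebra $\uzam$ \cite{AKR1}.
By restriction, each irreducible highest-weight $\uzam$-module $\Whw$ gives a family of $\ubp$-modules
\[
\Rjhw=\Pi_{[j]}\otimes\Whw,\qquad [j]\in\CC/\ZZ.
\]
The classification theorem says that these account for all the irreducibles in $\wcat$.

\subsection{The state of the art}

For nondegenerate admissible levels, the irreducible relaxed highest-weight $\sbp$-modules were found by Fehily, Kawasetsu and Ridout \cite{FKR}, using the minimal reduction functor.
The full theorem is due to Adamovi\'c, Kawasetsu and Ridout \cite{AKR2}.
Their method has since been applied to other algebras, recently to $\mathfrak{sl}_{2|1}$ \cite{CFGR}, and we know of no other proof.

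That proof has several stages.
An analysis of graded Heisenberg modules, adapted from Futorny \cite{Fut}, shows that extremal weights exist.
A Poincar\'e--Birkhoff--Witt argument shows that they form a convex sequence, which reduces the problem to relaxed highest-weight modules.
The fully relaxed ones are identified through the cubic Casimir of the Zhu algebra, and a limit of string functions is computed in order to pass to $\sbp$.
Highest-weight modules then need two further arguments.
One uses the noetherian property of the Zhu algebra and the almost irreducibility theorem of \cite{AKR1}.
The other follows the highest weight through successive spectral flows and solves the resulting polynomial equations.

\subsection{Results}

We reprove the three main results of \cite{AKR2}, keeping their labels.
Let $\kk\notin\{-3\}\cup\half$ and let $I_{\kk}$ be the set of $(h,w)$ for which $\Whw$ is a module for the simple quotient of $\uzam$.
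\begin{enumerate}[label=(M\arabic*)]
\item An irreducible fully relaxed $\ubp$-module is isomorphic to some $\Rjhw$.
\item An irreducible highest-weight or conjugate highest-weight $\ubp$-module is a spectral flow of a quotient of a reducible $\Rjhw$. It is also a spectral flow of a submodule of a reducible $\Rjhw$.
\item An irreducible in $\wcat$ is a spectral flow of a module that is fully relaxed or highest-weight.
\end{enumerate}
For $\sbp$-modules, one may take $(h,w)\in I_{\kk}$.
These statements are assembled in Theorem~\ref{thm:main}.

Three arguments do most of the work.
\begin{itemize}
\item We locate a relaxed highest-weight vector in some spectral flow by minimising a single integer.
The required lower bound on conformal weights is a one-paragraph lemma about the Virasoro algebra.
This replaces the Heisenberg analysis and the convexity argument.
It also proves (M3) for every $\kk\ne-3$, including the levels $-1$ and $-\frac32$ that \cite{AKR2} omits for the universal algebra.
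\item Locality of the fields $G^+(z)^n$ and $G^-(z)^n$ shows that a spectral flow orbit contains at most four relaxed highest-weight modules.
It then suffices to study the first and the last, and no highest weight has to be computed.
\item The modes of $G^+$ have a nilpotent adjoint action on the modes of the generators.
This replaces the string functions and also reproves half of the almost irreducibility theorem.
\end{itemize}
With these in hand, fully relaxed, highest-weight and conjugate highest-weight modules are treated together, without Zhu algebras or characters.
No result of \cite{AKR2} is assumed, and from \cite{AKR1} we assume only the embedding.

Our restriction on $\kk$ is the one announced in \cite[Sec.~1.3]{AKR2}.
It covers all the levels $\kk=-3+\mathsf{u}/\mathsf{v}$ with $\mathsf{u}\ge2$ and $\mathsf{v}\ge3$ coprime.
In the arXiv version of \cite[Thm.~3.19]{AKR2}, the universal case is stated for all $\kk\ne-3,-1,-\frac32$.
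That range is too large: we show that the conclusion fails at every $\kk\in\half$, and we identify exactly which modules satisfy it there.

\subsection{Outline}

Section~\ref{sec:real} fixes conventions and proves what we need about top spaces and about the $\Rjhw$.
Section~\ref{sec:class} proves the classification.
Section~\ref{sec:excl} deals with the levels in $\half$.

\section{Realising Bershadsky--Polyakov modules}\label{sec:real}

Throughout, $\kk\in\CC\setminus\{-3\}$ and $\kappa=\frac13(2\kk+3)$.
If $A$ has conformal weight $\Delta_A$, we write $A(z)=\sum_nA_nz^{-n-\Delta_A}=\sum_nA_{(n)}z^{-n-1}$.
Each vector $v$ of a module is annihilated by $A_n$ for $n\gg0$, and $\gen{v}$ denotes the submodule that it generates.
We use three standard facts \cite{LL}.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $[A_r,B_s]=\sum_{i\ge0}\binom{r+\Delta_A-1}{i}(A_{(i)}B)_{r+s}$.
\item\label{V2} For $r\ge0$, the field of $A_{(-r-1)}B$ is $\frac1{r!}\no{\partial^rA(z)B(z)}$. The normal ordering may be dropped if the modes of $A$ commute with those of $B$.
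\item\label{V3} $A_rB_sv$ is a linear combination of the $(A_{(i)}B)_{r+s}v$ with $i\in\ZZ$ \cite[Prop.~4.5.7]{LL}. In particular, $\gen{v}$ is spanned by the $A_nv$.
\end{enumerate}

\subsection{The lattice and Zamolodchikov algebras}

Equip $\CC b\oplus\CC c$ with the symmetric bilinear form given by $(b,b)=\kappa$, $(b,c)=1$ and $(c,c)=0$.
For $\mu\in\ZZ b+\CC c$, let $\CC[\mu+\ZZ c]$ be the vector space with basis $\ee^{\mu+nc}$, $n\in\ZZ$, and form the sum of Fock spaces
\[
\Pi\ee^{\mu}=\CC[b_{-n},c_{-n}:n>0]\otimes\CC[\mu+\ZZ c].
\]
The case $\mu=0$ is the half-lattice vertex algebra $\Pi$, and each $\Pi\ee^\mu$ is a $\Pi$-module \cite{BDT}.
The modes of the fields $\ee^{nc}(z)$, $n\in\ZZ$, all commute, and
\begin{equation}\label{eq:vertexop}
\ee^c(z)=\ee^c\,z^{(c,\mu)}\exp\Bigl(\sum_{n>0}\frac{c_{-n}}{n}z^n\Bigr)\exp\Bigl(-\sum_{n>0}\frac{c_n}{n}z^{-n}\Bigr)\quad\text{on }\Pi\ee^\mu.
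\end{equation}
The conformal vector is $t=\frac12\no{cd}+\kappa\partial c-\frac12\partial d$, where $d=2b-\kappa c$, so $\ee^{nc}$ has conformal weight $n$.
We set $\Pi_{[j]}=\Pi\ee^{-b+(j+\kappa)c}$.
In this module, the vector $\ee^{-b+(i+\kappa)c}$, $i\in j+\ZZ$, has $b_0$-eigenvalue $i$ and conformal weight $\kappa$.

The universal Zamolodchikov algebra $\uzam$ \cite{Zam}, normalised as in \cite{AKR2}, is strongly generated by its conformal vector $T$ and a vector $W$ of conformal weight $3$.
We will not need its operator product expansions.
For all $h,w\in\CC$, it has an irreducible module $\Whw$ with conformal weights in $h+\ZZ_{\ge0}$, whose subspace of conformal weight $h$ is spanned by a vector $v_{h,w}$ with $W_0v_{h,w}=wv_{h,w}$.
We write $\mathsf{J}^{\kk}$ for the maximal ideal of $\uzam$, so that $(h,w)\in I_{\kk}$ means that $\mathsf{J}^{\kk}$ annihilates $\Whw$.

\subsection{The Bershadsky--Polyakov algebra}

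The universal algebra $\ubp$ is strongly generated by $J$, $G^+$, $G^-$ and the conformal vector $L$, of conformal weights $1$, $1$, $2$ and $2$.
Besides the Virasoro relations, their modes satisfy
\begin{equation}\label{eq:comm}
\begin{gathered}
[J_m,J_n]=\kappa m\delta_{m+n,0},\qquad [L_m,J_n]=-nJ_{m+n}-\tfrac12\kappa m(m+1)\delta_{m+n,0},\qquad [G^\pm_m,G^\pm_n]=0,\\
[J_m,G^\pm_n]=\pm G^\pm_{m+n},\qquad [L_m,G^+_n]=-nG^+_{m+n},\qquad [L_m,G^-_n]=(m-n)G^-_{m+n},\\
\begin{aligned}
[G^+_m,G^-_n]=3\no{JJ}_{m+n}-(\kk+3)L_{m+n}&+\bigl(\kk m-(2\kk+3)(n+1)\bigr)J_{m+n}\\
&+\tfrac12(\kk+1)(2\kk+3)m(m-1)\delta_{m+n,0}.
\end{aligned}
\end{gathered}
\end{equation}
A \emph{weight vector} of weight $(j,\Delta)$ is a simultaneous eigenvector of $J_0$ and $L_0$ with these eigenvalues, and a \emph{weight module} is a module spanned by weight vectors.
(In \cite{AKR2}, $L_0$ may have Jordan blocks on the objects of $\wcat$.
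This does not change the irreducibles, because the weight vectors always span a submodule.)
Inspecting the generators shows that
\begin{equation}\label{eq:cone}
j\le\Delta\quad\text{for every weight $(j,\Delta)$ of $\ubp$ itself.}
\end{equation}
Only multiples of the vacuum $\wun$ have conformal weight $0$.
Every proper ideal therefore lies in a unique maximal ideal, the quotient by which is $\sbp$.

For $\ell\in\ZZ$, the \emph{spectral flow} $\sigma^\ell(\cM)$ of a module $\cM$ is the same vector space, with $G^\pm_n$, $J_n$ and $L_n$ now acting as
\begin{equation}\label{eq:sf}
G^\pm_{n\pm\ell},\qquad J_n+\kappa\ell\delta_{n,0}\qquad\text{and}\qquad L_n+\ell J_n+\tfrac12\kappa\ell(\ell-1)\delta_{n,0}.
\end{equation}
This is Li's twist \cite{Li} by the field $J$, which is defined for every quotient of $\ubp$.
It thus takes $\sbp$-modules to $\sbp$-modules.
It also preserves irreducibility and satisfies $\sigma^\ell\sigma^m=\sigma^{\ell+m}$.

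\begin{definition}\label{def:S}
For $p,q\in\ZZ$, let $\cS_{p,q}(\cM)$ be the subspace of $\cM$ annihilated by $J_n$, $L_n$, $G^+_{p+n}$ and $G^-_{q+n}$ for all $n>0$.
\begin{itemize}
\item The weight vectors in $\cS_{0,0}$, $\cS_{-1,0}$ and $\cS_{0,-1}$ are called \emph{relaxed highest-weight}, \emph{highest-weight} and \emph{conjugate highest-weight} vectors, respectively.
A module generated by such a vector receives the same name.
\item The \emph{top space} of a module is its subspace of minimal conformal weight.
A relaxed highest-weight module is \emph{fully relaxed} if the $J_0$-eigenvalues on its top space form a whole coset of $\ZZ$.
\end{itemize}
\end{definition}

It is immediate from \eqref{eq:sf} that
\begin{equation}\label{eq:sfS}
\cS_{p,q}\bigl(\sigma^\ell(\cM)\bigr)=\cS_{p+\ell,q-\ell}(\cM).
\end{equation}
In particular,
\begin{equation}\label{eq:step}
\cM\ \text{is conjugate highest-weight}\quad\Longleftrightarrow\quad\sigma(\cM)\ \text{is highest-weight.}
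\end{equation}

\begin{lemma}\label{lem:stable}
If $p+q\ge0$, then $\cS_{p,q}$ is preserved by $J_0$, $L_0$, $G^+_p$ and $G^-_q$.
\end{lemma}
\begin{proof}
By \eqref{eq:comm}, the commutator of one of these four modes with one of the modes defining $\cS_{p,q}$ is a linear combination of defining modes and of the $\no{JJ}_r$ with $r>0$.
Each term of such a $\no{JJ}_r$ is a product of two commuting $J$-modes, one of which has positive index.
So these commutators all annihilate $\cS_{p,q}$.
\end{proof}

The next lemma is usually deduced from the structure of the Zhu algebra \cite{Ara,FKR}.
We include a direct proof.

\begin{lemma}\label{lem:top}
Let $v$ be a relaxed highest-weight vector of weight $(j,\Delta)$ and put $Q=G^+_0G^-_0$.
\begin{enumerate}
\item\label{it:top1} The conformal weights of $\gen v$ lie in $\Delta+\ZZ_{\ge0}$. For $n\ge0$, its weight space of weight $(j\pm n,\Delta)$ is $(G^\pm_0)^n\CC[Q]v$.
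\item\label{it:top2} If $\gen v$ is irreducible, then $v$ is an eigenvector of $Q$. Moreover, $\gen v$ is then fully relaxed if and only if it is neither highest-weight nor conjugate highest-weight.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that on $\cS_{0,0}$, every $A_n$ with $n>0$ acts as zero and every $A_0$ acts as a noncommutative polynomial in $J_0$, $L_0$ and $G^\pm_0$.
This is clear for $A=\wun$.
Proceed by induction on $\Delta_A$, taking $A=X_{(-r-1)}B$ with $X$ a generator and $r\ge0$.
For $u\in\cS_{0,0}$ and $n\ge0$, \ref{V2} writes $A_nu$ in terms of the $X_iB_{n-i}u$ with $i\le-\Delta_X$ and the $B_{n-i}X_iu$ with $i>-\Delta_X$.
The only terms that can be nonzero are $B_nX_0u$ and, if $\Delta_X=2$, also $B_{n+1}X_{-1}u=-(X_{(0)}B)_nu$.
Here $X_0u\in\cS_{0,0}$, by Lemma~\ref{lem:stable}, while $B$ and $X_{(0)}B$ have conformal weight less than $\Delta_A$.
The claim follows.

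By \ref{V3}, the conformal weights of $\gen v$ are therefore as stated and its top space is spanned by words in $G^\pm_0$ applied to $v$.
On $\cS_{0,0}$, the commutator $[G^+_0,G^-_0]$ is a polynomial in $J_0$ and $L_0$.
The letters of a word may thus be reordered modulo shorter words, which proves \ref{it:top1}.

If $\gen v$ is irreducible, apply \ref{it:top1} to each nonzero vector of $\CC[Q]v$.
This shows that $\CC[Q]v$ is a simple $\CC[Q]$-module, so it is one-dimensional.
Finally, \ref{it:top1} shows that $\gen v$ fails to be fully relaxed exactly when $G^+_0$ or $G^-_0$ annihilates a weight vector of its top space.
\end{proof}

\subsection{Inverse quantum hamiltonian reduction}

The following embedding defines the modules that appear in the classification.
Let $\mathsf{Vir}$ be the vertex subalgebra of $\uzam$ generated by $T$.

\begin{theorem}[{\cite[Thm.~3.6]{AKR1}}]\label{thm:embed}
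For $\kk\ne-3$, there is an embedding $\ubp\hookrightarrow\Pi\otimes\uzam$ under which
\[
G^+=\ee^c\otimes\wun,\qquad J=b\otimes\wun,\qquad L=t\otimes\wun+\wun\otimes T,\qquad G^-=\alpha\,\ee^{-c}\otimes W+Z,
\]
where $\alpha=(\kk+3)^{3/2}/\sqrt3\ne0$ and $Z\in\Pi\otimes\mathsf{Vir}$.
\end{theorem}

The explicit form of $Z$ will play no role.
The $\ubp$-module $\Rjhw=\Pi_{[j]}\otimes\Whw$ is a weight module whose top space has the basis
\[
x_i=\ee^{-b+(i+\kappa)c}\otimes v_{h,w},\qquad i\in j+\ZZ.
\]
On this top space, the zero mode of $A\otimes B$ acts as $A_0\otimes B_0$.
Hence
\begin{equation}\label{eq:topaction}
J_0x_i=ix_i,\qquad L_0x_i=(h+\kappa)x_i,\qquad G^+_0x_i=x_{i+1},\qquad G^-_0x_i=\bigl(\alpha w+P(i,h)\bigr)x_{i-1},
\end{equation}
where the scalar $P(i,h)$ comes from $Z$ and so does not depend on $w$.

The first part of the next lemma follows the strategy of \cite[Sec.~5]{AKR1}.
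The second uses a device familiar from the localisation of weight modules for Lie algebras \cite{Mat}.

\begin{lemma}\label{lem:gen}
Let $\cN$ be a $\uzam$-module generated by a vector $y$ and let $\mu\in\ZZ b+\CC c$.
\begin{enumerate}
\item\label{it:gen1} The vectors $\ee^{\mu+nc}\otimes y$, $n\in\ZZ$, generate $\Pi\ee^\mu\otimes\cN$ as a $\ubp$-module.
\item\label{it:gen2} Let $g=G^+_{-1-(c,\mu)}$, the mode that sends each $\ee^{\mu+nc}$ to $\ee^{\mu+(n+1)c}$.
For every $x\in\Pi\ee^\mu\otimes\cN$, the vector $g^nx$ lies in the $\ubp$-submodule $\gen{\ee^\mu\otimes y}$ for all $n\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:gen1}
Let $\cX$ be the submodule generated by these vectors and put $\cN'=\{y'\in\cN:\Pi\ee^\mu\otimes y'\subseteq\cX\}$.
Write the first exponential in \eqref{eq:vertexop} as $\sum_ms_mz^m$.
Since $s_m-\frac1mc_{-m}$ involves only $c_{-1},\dots,c_{-m+1}$, the $s_m$ generate the ring $\CC[c_{-n}:n>0]$.
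On $\CC[c_{-n}:n>0]\otimes\CC[\mu+\ZZ c]\otimes y$, the modes of $G^+$ act as the $\ee^cs_m$, so this subspace lies in $\cX$.
Applying the $J_{-n}=b_{-n}$ then gives $y\in\cN'$.

The subspace $\cN'$ is preserved by the $T_n$, because $\wun\otimes T_n=L_n-t_n\otimes\wun$.
The modes of $Z$ therefore preserve $\Pi\ee^\mu\otimes\cN'$, so the modes of $U=\ee^{-c}\otimes W=\alpha^{-1}(G^--Z)$ map it into $\cX$.
Now $\wun\otimes W=G^+_{(-1)}U$, and the modes of $G^+$ commute with those of $U$.
By \ref{V2}, $\wun\otimes W_n=\sum_mG^+_mU_{n-m}$ also maps $\Pi\ee^\mu\otimes\cN'$ into $\cX$.
So $\cN'$ is preserved by the $W_n$ as well, and thus $\cN'=\cN$.

\ref{it:gen2}
Let $X$ be a generator of $\ubp$.
By \ref{V1}, $(\operatorname{ad}g)^4X_m$ is a linear combination of modes of vectors with $J_0$-eigenvalue at least $3$ and conformal weight at most $2$.
It is therefore zero, by \eqref{eq:cone}, and so
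\[
g^nX_m=\sum_{i=0}^3\binom ni\bigl((\operatorname{ad}g)^iX_m\bigr)g^{n-i}\qquad(n\ge3).
\]
It follows that the $x$ with the stated property form a submodule.
This submodule contains every $\ee^{\mu+nc}\otimes y$, so \ref{it:gen1} completes the proof.
\end{proof}

This lemma yields both \cite[Lem.~3.14]{AKR2}, proved there with string functions, and the almost irreducibility of the $\Rjhw$ from \cite[Sec.~5]{AKR1}.

\begin{proposition}\label{prop:iqhr}
\leavevmode
\begin{enumerate}
\item\label{it:vac} For each $\chi\in\uzam$, there is an $n\ge0$ such that $\ee^{nc}\otimes\chi\in\ubp$.
\item\label{it:topgen} $\Rjhw$ is generated by the $x_i$.
\item\label{it:topsub} Each nonzero submodule of $\Rjhw$ contains $x_{j+n}$ for all $n\gg0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For \ref{it:vac}, apply Lemma~\ref{lem:gen}\ref{it:gen2} with $\mu=0$, $\cN=\uzam$, $y=\wun$ and $x=\wun\otimes\chi$.
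Statement \ref{it:topgen} is a case of Lemma~\ref{lem:gen}\ref{it:gen1}.

For \ref{it:topsub}, choose a weight vector $x$ of minimal conformal weight in the submodule.
It is annihilated by $J_n=b_n$ and $G^+_n=\ee^c_n$ for $n>0$, so $z\,\ee^c(z)x$ has no negative powers of $z$.
In \eqref{eq:vertexop}, we have $(c,\mu)=-1$ and the first exponential is an invertible power series in $z$.
Hence $\exp(-\sum_{n>0}c_nz^{-n}/n)x$ has no negative powers either, which gives $c_nx=0$ for $n=1,2,\dots$ in turn.
A $b_0$-eigenvector annihilated by all the $b_n$ and $c_n$ with $n>0$ has the form $x=\ee^\mu\otimes y$.
As $\Whw$ is irreducible, it is generated by $y$.
Lemma~\ref{lem:gen}\ref{it:gen2} now gives $x_{j+n}=(G^+_0)^nx_j\in\gen x$ for $n\gg0$.
\end{proof}

\begin{remark}
Evaluating $[G^+_0,G^-_0]$ on $x_i$ shows that $P(i,h)-P(i+1,h)$ is quadratic in $i$, so $P(i,h)$ is cubic in $i\in j+\ZZ$.
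Thus $x_{j-n}$ alone generates $\Rjhw$ when $n\gg0$.
In particular, $\Rjhw$ is fully relaxed, whether or not it is irreducible.
\end{remark}

\section{Classifying the irreducible weight modules}\label{sec:class}

\subsection{A lower bound for Virasoro modules}

For simple Virasoro modules, the consequences of having one finite-dimensional weight space are well understood \cite{MZ}.
We need only the following elementary statement, which does not assume simplicity.

\begin{lemma}\label{lem:vir}
Let $\cU$ be a Virasoro module of central charge $\mathsf{c}$ in which each vector is annihilated by $L_n$ for $n\gg0$.
If the $L_0$-eigenspace $\cU_\Delta$ is finite-dimensional, then $\cU_{\Delta-m}=0$ for all integers $m\gg0$.
\end{lemma}
\begin{proof}
Choose $N>0$ so that $L_m\cU_\Delta=0$ for all $m\ge N$.
For such $m$ and $u\in\cU_{\Delta-m}$, we have $L_mL_{-m}u=0$, hence
\[
L_{-m}L_mu=-\bigl(2m(\Delta-m)+\tfrac{\mathsf{c}}{12}(m^3-m)\bigr)u.
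\]
This scalar is a nonzero polynomial in $m$, as its $m^2$-coefficient is $2$.
After enlarging $N$, the map $L_m\colon\cU_{\Delta-m}\to\cU_{\Delta-2m}$ is therefore injective for every $m\ge N$.
If $m\ge N$ and $u\in\cU_{\Delta-m}$ is nonzero, it follows that
\[
L_{2^rm}\cdots L_{4m}L_{2m}L_mu\ne0\qquad\text{for all }r\ge0.
\]
However, $u$ lies in $\bigcap_{n\ge N'}\ker L_n$ for some $N'>0$, and this subspace is preserved by every $L_i$ with $i>0$.
The displayed vector thus vanishes once $2^rm\ge N'$, a contradiction.
\end{proof}

\subsection{Finding a relaxed highest-weight vector}

We can now prove (M3).

\begin{theorem}\label{thm:relaxed}
For $\kk\ne-3$, each irreducible $\cM\in\wcat$ has a spectral flow that is relaxed highest-weight.
This spectral flow may be chosen to be fully relaxed or highest-weight.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:vir} applies to each $J_0$-eigenspace of $\cM$.
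There is therefore a weight vector annihilated by all the $J_n$ and $L_n$ with $n>0$, and it lies in $\cS_{p,q}$ for $p,q\gg0$.
Among the pairs $(p,q)$ with $\cS_{p,q}\ne0$ and $p+q\ge0$, choose one for which $p+q$ is minimal.

Suppose that $p+q>0$.
The kernels of $G^+_p$ and $G^-_q$ on $\cS_{p,q}$ are $\cS_{p-1,q}$ and $\cS_{p,q-1}$, which vanish by minimality.
By Lemma~\ref{lem:stable}, $\cS_{p,q}$ is spanned by weight vectors and $G^+_pG^-_q$ is an injective endomorphism of it.
This endomorphism preserves $J_0$-eigenvalues and lowers conformal weights by $p+q$.
Iterating it contradicts Lemma~\ref{lem:vir}.

So $q=-p$, and \eqref{eq:sfS} shows that the irreducible module $\sigma^p(\cM)$ contains a relaxed highest-weight vector.
The last assertion follows from Lemma~\ref{lem:top}\ref{it:top2} and \eqref{eq:step}.
\end{proof}

\subsection{Spectral flow orbits}

The restriction on the level enters through one calculation in the vacuum module, which is well known (see \cite[Sec.~6]{AKR1}).
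Put $E^{(n)}=(G^+_{-1})^n\wun$.
This vector has weight $(n,n)$, so \eqref{eq:cone} shows that it lies in $\cS_{0,1}(\ubp)$.
By \eqref{eq:comm}, $[G^+_{-1},G^-_1]$ thus acts on $E^{(i)}$ as the scalar $3i^2-3(2\kk+3)i+(\kk+1)(2\kk+3)$.
Summing over $0\le i<n$ gives
\begin{equation}\label{eq:vac}
G^-_1E^{(n)}=-n(n-\kk-2)(n-2\kk-4)E^{(n-1)}.
\end{equation}
These coefficients are nonzero for all $n\ge1$ if and only if $\kk\notin\half$.

\begin{proposition}\label{prop:orbit}
Let $\kk\notin\{-3\}\cup\half$.
If $\cM$ and $\sigma^\ell(\cM)$ are both relaxed highest-weight modules, then $|\ell|\le3$.
\end{proposition}
\begin{proof}
By symmetry, we may assume that $\ell>0$.
Fix $n\ge1$ and put $E=E^{(n)}$ and $F=(G^-_{-2})^n\wun$.
Then $F$ has weight $(-n,2n)$ and $F(z)=G^-(z)^n$, by \ref{V2}.
The vector $F_{(i)}E$ has conformal weight $3n-1-i$, so it vanishes for $i\ge3n$.
Since the $G^-_m$ commute and those with $m\ge2$ annihilate $E$, we also have
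\[
F_{(3n-1)}E=\sum_{m_1+\dots+m_n=n}G^-_{m_1}\cdots G^-_{m_n}E=(G^-_1)^nE.
\]
This is a nonzero multiple of $\wun$, by \eqref{eq:vac}.
Let $v$ be a weight vector in the top space of $\cM$.
By \ref{V1},
\begin{equation}\label{eq:poly}
[F_{-r},E_r]v=\sum_{i=0}^{3n-1}\binom{2n-1-r}{i}(F_{(i)}E)_0v,
\end{equation}
which is therefore an $\cM$-valued polynomial in $r$ of degree exactly $3n-1$.

We now count its zeroes.
First, $E_rv=0$ for $r>0$.
Next, let $C\in\ZZ_{\ge0}$ be the amount by which the conformal weight of $v$ in $\sigma^\ell(\cM)$ exceeds that of the top space.
It does not depend on $n$.
By \eqref{eq:sf}, conformal weights in $\sigma^\ell(\cM)$ are the eigenvalues of $L_0+\ell J_0$ on $\cM$, up to a constant.
As $F_{-r}$ lowers these by $\ell n-r$, we have $F_{-r}v=0$ for $r<\ell n-C$.
So \eqref{eq:poly} vanishes at every integer $r$ with $0<r<\ell n-C$.
This forces $\ell n-C\le3n$, and letting $n\to\infty$ gives $\ell\le3$.
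\end{proof}

\subsection{Completeness}

We next compare an irreducible relaxed highest-weight module with the $\Rjhw$.
The homomorphism is constructed by the graph argument that classically proves the uniqueness of irreducible highest-weight modules.
The use of $\ee^{nc}\otimes\chi$ to pass to simple quotients is an idea from \cite[Thm.~3.15]{AKR2}.

\begin{proposition}\label{prop:complete}
Let $\kk\ne-3$ and let $\cM$ be an irreducible relaxed highest-weight $\ubp$-module.
Then, there are $j,h,w\in\CC$ with the following properties.
\begin{enumerate}
\item\label{it:quot} If $\cM$ is not conjugate highest-weight, then it is a quotient of $\Rjhw$.
\item\label{it:sub} If $\cM$ is not highest-weight, then it is isomorphic to a submodule of $\Rjhw$.
\item\label{it:iso} If $\cM$ is fully relaxed, then $\cM\cong\Rjhw$.
\item\label{it:simple} In each of these cases, if $\cM$ is a $\sbp$-module, then $(h,w)\in I_{\kk}$.
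\end{enumerate}
\end{proposition}
\begin{proof}
Let $v\in\cM$ be a relaxed highest-weight vector, of weight $(j,\Delta)$ say.
It is an eigenvector of $Q=G^+_0G^-_0$, by Lemma~\ref{lem:top}\ref{it:top2}.
Since $\alpha\ne0$, \eqref{eq:topaction} lets us choose $h$ and then $w$ so that $x_j\in\Rjhw$ has the same $J_0$-, $L_0$- and $Q$-eigenvalues as $v$.

Consider the submodule $\mathcal{D}=\gen{(x_j,v)}$ of $\Rjhw\oplus\cM$.
By Lemma~\ref{lem:top}\ref{it:top1}, its weight space of weight $(j,\Delta)$ is spanned by $(x_j,v)$.
So $(0,v)\notin\mathcal{D}$, and the irreducibility of $\cM$ gives $\mathcal{D}\cap(0\oplus\cM)=0$.
In other words, $\mathcal{D}$ is the graph of a surjective homomorphism
\[
\pi\colon\gen{x_j}\longrightarrow\cM,\qquad\pi(x_j)=v.
\]

In case \ref{it:quot}, we have $(G^-_0)^nv\ne0$, hence $(G^-_0)^nx_j\ne0$, for all $n\ge0$.
Then $\gen{x_j}$ contains every $x_i$, so it equals $\Rjhw$ by Proposition~\ref{prop:iqhr}\ref{it:topgen}.
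In case \ref{it:sub}, we have $\pi(x_{j+n})=(G^+_0)^nv\ne0$ for all $n\ge0$, so $\ker\pi=0$ by Proposition~\ref{prop:iqhr}\ref{it:topsub}.
In case \ref{it:iso}, both conclusions hold.

For \ref{it:simple}, let $\chi\in\mathsf{J}^{\kk}$ be homogeneous and write $\chi_0v_{h,w}=\lambda v_{h,w}$.
By Proposition~\ref{prop:iqhr}\ref{it:vac}, $A=\ee^{nc}\otimes\chi$ lies in $\ubp$ for some $n\ge0$.
It belongs to the proper ideal $\ubp\cap(\Pi\otimes\mathsf{J}^{\kk})$, so it acts as zero on $\cM$.
Take $i=j-n$ in case \ref{it:quot} and $i=j$ in case \ref{it:sub}.
Then $x_i\in\gen{x_j}$ and $\pi(x_{i+n})\ne0$, while
\[
0=A_0\pi(x_i)=\pi(A_0x_i)=\lambda\,\pi(x_{i+n}).
\]
Hence $\chi_0v_{h,w}=0$ for every $\chi\in\mathsf{J}^{\kk}$.
By \ref{V3}, $\mathsf{J}^{\kk}\cdot\Whw$ is a submodule of $\Whw$ spanned by the $\chi_mv_{h,w}$ with $\chi\in\mathsf{J}^{\kk}$ and $m\in\ZZ$.
It therefore misses $v_{h,w}$, so it is zero.
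\end{proof}

The classification follows by applying this proposition at the two ends of a spectral flow orbit.

\begin{theorem}\label{thm:main}
Let $\kk\notin\{-3\}\cup\half$ and let $\cM$ be an irreducible $\ubp$-module that belongs to $\wcat$ or is relaxed highest-weight.
Then, one of the following holds.
\begin{enumerate}
\item\label{it:typ} $\cM$ is a spectral flow of an irreducible $\Rjhw$.
\item\label{it:atyp} $\cM$ is a spectral flow of a highest-weight quotient of a reducible $\Rjhw$.
It is also a spectral flow of a conjugate highest-weight submodule of a reducible $\mathcal{R}_{[j'],h',w'}$.
\end{enumerate}
If $\cM$ is fully relaxed, then \ref{it:typ} holds with trivial spectral flow.
If $\cM$ is highest-weight or conjugate highest-weight, then \ref{it:atyp} holds.
If $\cM$ is a $\sbp$-module, then $(h,w)$ and $(h',w')$ may be taken in $I_{\kk}$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the set of $\ell\in\ZZ$ for which $\sigma^\ell(\cM)$ is relaxed highest-weight.
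It is nonempty, by hypothesis or by Theorem~\ref{thm:relaxed}, and finite, by Proposition~\ref{prop:orbit}.

Suppose that some $\sigma^\ell(\cM)$ is fully relaxed.
Then it is isomorphic to an $\Rjhw$, by Proposition~\ref{prop:complete}\ref{it:iso}, which gives \ref{it:typ}.
In this case $\Lambda=\{\ell\}$, because $L_0+mJ_0$ is unbounded below on a fully relaxed top space for every integer $m\ne0$.
In particular, $\cM$ is neither highest-weight nor conjugate highest-weight.

Suppose instead that no $\sigma^\ell(\cM)$ is fully relaxed.
For $\ell=\max\Lambda$, the module $\sigma^\ell(\cM)$ is not conjugate highest-weight, by \eqref{eq:step}.
It is therefore highest-weight, by Lemma~\ref{lem:top}\ref{it:top2}, and a quotient of some $\Rjhw$, by Proposition~\ref{prop:complete}\ref{it:quot}.
This quotient is not fully relaxed, so $\Rjhw$ is reducible.
For $\ell=\min\Lambda$, the module $\sigma^\ell(\cM)$ is likewise not highest-weight.
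It is thus conjugate highest-weight and, by Proposition~\ref{prop:complete}\ref{it:sub}, a proper submodule of some $\mathcal{R}_{[j'],h',w'}$.
This gives \ref{it:atyp}.

As spectral flow preserves $\sbp$-modules, the last assertion is Proposition~\ref{prop:complete}\ref{it:simple}.
\end{proof}

\begin{remark}
Conversely, at these levels each $\Rjhw$ with $(h,w)\in I_{\kk}$ is a $\sbp$-module, because the embedding of Theorem~\ref{thm:embed} descends to the simple quotients \cite[Thm.~6.2]{AKR1}.
This fact was not needed above.
\end{remark}

\section{The excluded levels}\label{sec:excl}

The hypothesis $\kk\notin\half$ was used only to bound the set $\Lambda$.
We finish by showing that it cannot be weakened and by giving the statement that holds without it.

\begin{proposition}\label{prop:sharp}
If $\kk\in\half$, then no nonzero $\sbp$-module is a spectral flow of a quotient of an $\Rjhw$.
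In particular, the irreducible module $\sbp\in\wcat$ does not satisfy the conclusion of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Take $n=2\kk+4\ge1$.
By \eqref{eq:vac}, $E^{(n)}=\ee^{nc}\otimes\wun$ is a relaxed highest-weight vector of positive conformal weight.
It generates a proper ideal of $\ubp$, by Lemma~\ref{lem:top}\ref{it:top1}, so it acts as zero on all $\sbp$-modules and their spectral flows.
On $\Rjhw$, however, its zero mode sends $x_{i-n}$ to $x_i$, and the $x_i$ generate.
It therefore acts nontrivially on every nonzero quotient.
\end{proof}

\begin{theorem}\label{thm:alllevels}
Let $\kk\ne-3$ and let $\cM\in\wcat$ be irreducible.
Then, the following conditions are equivalent.
\begin{enumerate}
\item\label{it:real} $\cM$ is a spectral flow of an irreducible $\Rjhw$ or of a highest-weight quotient of a reducible $\Rjhw$.
\item\label{it:nonnil} Some mode $G^-_n$ does not act locally nilpotently on $\cM$.
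\end{enumerate}
\end{theorem}
\begin{proof}
Assume \ref{it:nonnil} and define $\Lambda$ as in the proof of Theorem~\ref{thm:main}.
It is nonempty, by Theorem~\ref{thm:relaxed}.
For $\ell\in\Lambda$, the eigenvalues of $L_0+\ell J_0$ on $\cM$ are bounded below.
Since $G^-_n$ lowers them by $n+\ell$, we must have $\ell\le-n$.
So $\Lambda$ has a largest element $\ell$, and $\sigma^\ell(\cM)$ is not conjugate highest-weight, by \eqref{eq:step}.
Lemma~\ref{lem:top}\ref{it:top2} and Proposition~\ref{prop:complete} now give \ref{it:real}.

Conversely, \ref{it:nonnil} is invariant under spectral flow, so we may assume that $\cM$ is a quotient of $\Rjhw$.
Some $x_i$ has a nonzero image $v\in\cM$, by Proposition~\ref{prop:iqhr}\ref{it:topgen}.
As $x_i=(G^+_0)^mx_{i-m}$, the image of $x_{i-m}$ is also nonzero for every $m\ge0$.
Lemma~\ref{lem:top} shows that it is a multiple of $(G^-_0)^mv$, so $G^-_0$ does not act nilpotently on $v$.
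\end{proof}

\end{document}
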